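\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}
\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\ve{\varepsilon}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Per{Per}
\DeclareMathOperator\sgn{sgn}
\newcommand{\step}[1]{\vspace{.1in}\noindent{\em Step #1\/}}

\begin{document}
\title{Filtered embedded contact homology of toric contact manifolds as lattice homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi gave a combinatorial rule for the differential in the embedded contact homology (ECH) of a generic toric contact 3-manifold. For non-free torus actions, we determine the $U$ map and compute the action-filtered homology: it is the lattice homology of an explicit quadratic function, filtered by a linear function. No convexity is assumed. We deduce a formula for the ECH capacities of star-shaped toric domains, and prove Hutchings' conjecture on ECH capacities and the Ruelle invariant for all generic domains of this kind.
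\end{abstract}

\tableofcontents

\section{Introduction}

The applications of embedded contact homology to symplectic embeddings come from two structures, the action filtration and the $U$ map \cite{qech}. This paper computes both for toric contact manifolds.

Hutchings and Sullivan \cite{t3} described the ECH complex of the standard $T^3$ by convex lattice polygons. Choi \cite{choi} extended their description of the differential to generic toric contact forms, where convex and concave families of orbits interact. His theorem lists the non-zero coefficients of $\partial$. It does not give the $U$ map or the homology of the filtered complex. To our knowledge, closed formulas for ECH capacities of toric domains have been limited to moment curves that bend in one direction \cite{qech,concave,cmm,mst}.

A closed toric contact 3-manifold with non-free action is given by a curve $\gamma:[0,1]\to\bR^2$ with $\gamma\times\gamma'>0$ whose ends lie on rays of rational slope \cite{lerman}. The contact form is $\lambda=\gamma_1dt_1+\gamma_2dt_2$ on $[0,1]\times T^2$, and collapsing a circle at each end gives a lens space $Y$, possibly $S^1\times S^2$. The groups $ECH^L(Y,\lambda,\Gamma)$ depend continuously on $\gamma$ in the $C^0$ topology (see \S\ref{s:ech}). They are therefore determined by their values on the following dense class of curves.

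\begin{definition}\label{d:polygon}
A \emph{unimodular polygon} consists of $\tau_0,\dots,\tau_{r+1}\in\bZ^2$ with $\ve_i:=\tau_i\times\tau_{i+1}=\pm1$, and corners $w_0,\dots,w_r\in\bR^2$ with
\[ w_0=\ell_0\tau_0,\qquad w_j-w_{j-1}=\ell_j\tau_j\quad(1\le j\le r),\qquad w_r=-\ell_{r+1}\tau_{r+1}. \]
We require all $\ell_j>0$, and $h_j:=w_j\times\tau_j>0$ for $1\le j\le r$. Then $\ve_0=\ve_r=1$. The corner $w_i$ is \emph{convex} if $\ve_i=1$ and \emph{concave} otherwise, and $q$ is the number of concave corners. Define integers $\kappa_j,\nu_j$ by
\[ \kappa_j=(\ve_{j-1}+\ve_j)/2,\qquad \ve_{j-1}\tau_{j-1}+\nu_j\tau_j+\ve_j\tau_{j+1}=0 . \]
\end{definition}

We identify $H_1(T^2)$ with $\bZ^2$ so that the Reeb direction is that of $\gamma'$. Then $v\mapsto v\times\tau_{r+1}$ identifies $H_1(Y)$ with $\bZ/p$, where $p=\tau_0\times\tau_{r+1}$. Fix an integer representing $\Gamma\in H_1(Y)$. For $d\in\bZ^r$ put $d_0=0$, $d_{r+1}=\Gamma$ and
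\[ \chi(d)=1+\sum_{i=0}^r\ve_id_id_{i+1}+\sum_{j=1}^r\Big(\nu_j\frac{d_j(d_j+1)}2+\kappa_jd_j\Big),\qquad \cA(d)=\sum_{j=0}^{r+1}\ell_jd_j . \]
Let $S_n^L\subset\bR^r$ be the union of the unit lattice cubes, of all dimensions, whose vertices all satisfy $\chi\ge n$ and $\cA<L$. Put $S_n=S_n^\infty$. All homology has coefficients in $\bF=\bZ/2$.

\begin{thm}\label{t:main}
Let $(Y,\lambda)$ be given by a unimodular polygon. For all $\Gamma$ and $L>0$,
\[ ECH^L(Y,\lambda,\Gamma)\cong\bigoplus_{n\in\bZ}H_*(S_n^L,S_n^0). \]
These isomorphisms commute with increasing $L$, and $U$ corresponds to the inclusions $S_n^L\subset S_{n-1}^L$. If $p=0$, the right side is replaced by the homology of the quotient of its chain complex by the translations $d_j\mapsto d_j+k\,\tau_0\times\tau_j$, $k\in\bZ$.
\end{thm}

Two points may help in reading the statement.
\begin{enumerate}[(a)]
\item The vector $d$ describes a lattice polygon with sides on the lines $Q\times\tau_j=d_j$. The function $\chi$ is a signed count of the lattice points it encloses, and $\cA$ is its action.
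\item Only those $d$ whose sides all have non-negative length contribute. So each group can be computed from a finite cubical complex.
\end{enumerate}

Now let $\gamma$ run from $(a,0)$ to $(0,b)$ in the first quadrant, with $\tau_0=(1,0)$ and $\tau_{r+1}=(0,-1)$. Let $\Omega$ be the region it bounds together with the axes, and let $X_\Omega\subset\mathbb C^2$ be the corresponding star-shaped toric domain. Its volume is the area of $\Omega$.

\begin{cor}\label{c:cap}
If $\gamma$ is a unimodular polygon, then $H_*(S_{k+1},S^0_{k+1})$ is one copy of $\bF$ in dimension $q$ for each $k\ge0$, and
\[ c_k(X_\Omega)=\inf\{L\mid H_q(S_{k+1}^L,S_{k+1}^0)\to H_q(S_{k+1},S_{k+1}^0)\text{ is non-zero}\}. \]
\end{cor}

Put $|v|_\bZ=u$ if $v=u\tau$ with $u\ge0$ and $\tau\in\bZ^2$ primitive, and $|v|_\bZ=0$ if $v$ has irrational slope. The affine length of $\gamma$ is $\Per(\gamma)=\int|\gamma'|_\bZ\,dx$. Write $e_k(X)=c_k(X)-2\sqrt{k\vol(X)}$.

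\begin{thm}\label{t:weyl}
If $\gamma$ is piecewise $C^2$, and $\gamma\times\gamma'>0$ for all one-sided derivatives, then
\[ \limsup_{k\to\infty}\Big|e_k(X_\Omega)+\frac{a+b}2\Big|\le\frac{\Per(\gamma)}2 . \]
\end{thm}

The constant is sharp: for the ball $B(1)$ the limit points of $e_k$ fill $[-3/2,-1/2]$. When $\Per(\gamma)=0$ we obtain the toric case of a conjecture of Hutchings \cite[Conjecture 1.5]{ruelle}; see Corollary \ref{c:ruelle}. He proved it for strictly convex and strictly concave toric domains. Within the convex and concave classes it was refined by Wormleighton \cite{w2} and by Cristofaro-Gardiner, Magill and McDuff \cite{cmm}. For general smooth domains, Edtmair \cite{edtmair} showed that $e_k$ is bounded.

\begin{remark}
Choi's theorem is an input to our proof, and we do not reprove it. The right side of Theorem \ref{t:main} is a filtered form of N\'emethi's lattice homology \cite{nemethi} for a linear graph that need not be definite. Lemma \ref{l:insert} follows his proof of blow-up invariance, and the local complexes of \S\ref{s:local} are modelled on those of Gorsky and N\'emethi \cite{gn}. Wormleighton \cite{w1} expressed the capacities of convex toric domains through Riemann--Roch functions. A combinatorial $U$ map for the standard $T^3$ appears in \cite{t3}. We do not treat free actions, where $Y=T^3$, or integer coefficients.
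\end{remark}

\section{Preliminaries}

\subsection{Review of filtered ECH}\label{s:ech}

We follow \cite{bn} and write $[f,g]=fg+gf$. Suppose the Reeb orbits of action less than $L$ are non-degenerate and $J$ is generic. The complex $ECC^L$ is generated by the admissible orbit sets of action less than $L$. The differential counts $J$-holomorphic currents of ECH index one modulo $\bR$, and $U_z$ counts those of index two through a generic point $(0,z)$. Each such current consists of trivial cylinders and one connected curve. Given a generic arc from $z_0$ to $z_1$, let $K$ count index one currents, each weighted by the intersection number of its projection to $Y$ with the arc. Then \cite[\S3.8]{bn}
\begin{equation}\label{e:K}
U_{z_0}+U_{z_1}=[\partial,K].
\end{equation}

For a function $f>1$ there are cobordism maps $ECH^L(f\lambda)\to ECH^L(\lambda)$. They compose, and they commute with $U$ and with increasing $L$. For constant $f$ they are the maps induced by inclusion \cite[Theorem 1.9]{chord}, \cite[Theorem 2.3]{qech}. If $\lambda$ is a continuous positive multiple of a contact form, define $ECH^L(\lambda)$ as the direct limit of $ECH^L(\lambda')$ over non-degenerate $\lambda'>\lambda$.

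Call two directed families $V^L,W^L$ of $\bF[U]$-modules \emph{$\eta$-close} if there are natural maps $V^L\to W^{e^\eta L}$ and $W^L\to V^{e^\eta L}$ whose composites are the structure maps. If $e^{-\eta}\lambda<\lambda'<e^\eta\lambda$, then the filtered ECH of $\lambda$ and of $\lambda'$ are $\eta$-close.

\subsection{Lattice paths}

The lines $Q\times\tau_i=d_i$ and $Q\times\tau_{i+1}=d_{i+1}$ meet in a lattice point $P_i$. Write $P_j-P_{j-1}=m_j\tau_j$, and let $\mathbf e_j$ be the standard basis of $\bZ^r$. Direct computation gives
\begin{equation}\label{e:m}
\begin{gathered}
m_j=\ve_{j-1}d_{j-1}+\nu_jd_j+\ve_jd_{j+1},\\
\chi(d)-\chi(d-\mathbf e_j)=m_j+\kappa_j,\qquad \cA(d)=\sum_{j=1}^rh_jm_j .
\end{gathered}
\end{equation}
Primes will denote the same data for a second point $d'$. We order $\bZ^r$ coordinatewise and put $\delta=d-d'$.

When $p=0$, the translations in Theorem \ref{t:main} preserve $m_j$ and $\cA$ and change $\chi$ by a constant. They correspond to the action of $H_2(Y)$ on relative homology classes. In that case ``finite'' means finite modulo translation. We count curves in each relative class separately, make all choices equivariantly, and pass to the quotient at the end.

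\begin{definition}
We call $j\in\{1,\dots,r\}$ a \emph{node}. It is \emph{convex}, \emph{concave} or an \emph{inflection} according as $\kappa_j$ is $1$, $-1$ or $0$.
\begin{enumerate}[(a)]
\item $d$ is \emph{nef} if all $m_j\ge0$. Its \emph{edges} are the nodes with $m_j>0$. It is a \emph{path} if moreover no edge is an inflection. Then $c(d)$ denotes the number of concave edges, and $\mu(d)=\chi(d)-\sum_{\kappa_j=-1}m_j$.
\item A \emph{vertex} of a nef $d$ is an interval $[j^-,j^+]$ between consecutive elements of $\{0,r+1\}\cup\{\text{edges}\}$, together with the point $P_{j^-}$. It is \emph{full} if $j^+-j^-\ge2$.
\item For paths $d'<d$, let $j_1+1$ and $j_2-1$ be the first and last nodes with $\delta_j\neq0$. The pair $(d,d')$ is \emph{minimal} if $\delta_{j_1+1}=\delta_{j_2-1}=1$ and the following holds at each convex or concave node $j_1<j<j_2$. We have $\delta_j\ge1$; we have $m_j=0$ if $j$ is convex and $m'_j=0$ if $j$ is concave; and $\delta_j=1$ if either path has an edge at $j$.
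\end{enumerate}
\end{definition}

For a minimal pair, \eqref{e:m} shows that $m_j-m_j'=\kappa_j\ne0$ at $j=j_1,j_2$, whenever these are nodes. In general put $I_0=\delta_1$, $I_{r+1}=\delta_r$, and $I_j=m_j(\delta_j+\kappa_j)+m_j'(\delta_j-\kappa_j)$ at each node.

\begin{lem}\label{l:mu}
For paths $d'<d$, all $I_j\ge0$ and $\sum I_j=2(\mu(d)-\mu(d'))$. Moreover $\mu(d)-\mu(d')\ge1$, with equality exactly for minimal pairs.
\end{lem}

\begin{proof}
As $\chi$ is quadratic, $2(\chi(d)-\chi(d'))=\sum\delta_j(m_j+m_j'+\nu_j+2\kappa_j)$. By \eqref{e:m}, $\sum\delta_j(\nu_j+2\kappa_j)=\delta_1+\delta_r+\sum(m_j-m_j')$. This gives the formula.

If $\delta_j\ge1$ then $I_j\ge0$, with equality precisely under the conditions in (c). If $\delta_j=0$ then $m_j-m_j'=\ve_{j-1}\delta_{j-1}+\ve_j\delta_{j+1}$. So either $j$ is an inflection, $I_j=0$ and $\delta_{j-1}=\delta_{j+1}$, or else $I_j=\delta_{j-1}+\delta_{j+1}$. In particular $I_{j_1}=\delta_{j_1+1}$ and $I_{j_2}=\delta_{j_2-1}$ are positive. The sum equals $2$ exactly when both are $1$ and all other terms vanish.
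\end{proof}

\begin{definition}
A polygon is \emph{$L_0$-adapted} if:
\begin{enumerate}[({A}1)]
\item The nodes $1$ and $r$ are convex, and $h_j+h_{j+1}>L_0$ for $1\le j<r$.
\item For some $i\ge2$ we have $\ve_i=\dots=\ve_r=1$, and the direction turns by more than $\pi$ from $\tau_i$ to $\tau_r$.
\end{enumerate}
\end{definition}

By (A1) and \eqref{e:m}, a nef point with $\cA<L_0$ has no two adjacent edges. So all its vertices are full, except possibly $[0,1]$ and $[r,r+1]$.

\subsection{Choi's complex}\label{s:choi}

Fix an $L_0$-adapted polygon, where $L_0$ is not the action of a path. Choose a generic nearby smooth curve whose tangent direction behaves as follows. It starts just after $\tau_1$, ends just before $\tau_r$, and moves monotonically between consecutive $\tau_j$. It crosses each convex or concave $\tau_j$ with non-zero speed, and turns back just short of each inflection direction. Perturb the contact form as in \cite[\S2.2, \S4.2]{choi}, and take $J$ generic and close to the invariant almost complex structure $\bar J$ used there.

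The embedded orbits of action less than $L_0$ are then the two elliptic core circles, which we assign to the nodes $1$ and $r$, and one elliptic and one hyperbolic orbit for each convex or concave node $1<j<r$. A generator of $ECC^{L_0}$ in class $\Gamma$ is therefore a path $d$ with $\cA(d)<L_0$, together with the number $m_j^h\in\{0,1\}$ of hyperbolic orbits on each edge $1<j<r$. Its action is as close as we like to $\cA(d)$. Call such an edge \emph{marked} if it is convex with $m_j^h=1$, or concave with $m^h_j=0$. Edges at $1$ and $r$ are unmarked.

Let $\alpha,\beta$ be generators with paths $d,d'$. If $(d,d')$ is minimal, a \emph{defect} is an unmarked edge of $\alpha$ or a marked edge of $\beta$ in $[j_1,j_2]$. Here $j_1=0$ and $j_2=r+1$ count as unmarked convex edges of $\alpha$; these are the auxiliary edges of \cite[Definition 4.7]{choi}. In this language Choi's results read as follows.

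\begin{thm}[{\cite[Theorems 1.1, 4.8, 4.12]{choi}}]\label{t:choi}
For a sufficiently small perturbation:
\begin{enumerate}[(a)]
\item $\langle\partial\alpha,\beta\rangle=1$ if and only if $(d,d')$ is minimal, the markings agree outside $[j_1,j_2]$, and there is exactly one defect.
\item The ECH index is $I(\alpha,\beta)=\sum_jI_j-\sum_j\kappa_j(m_j^h-m_j'^h)$.
\item If there is a holomorphic current from $\alpha$ to $\beta$, then $d\ge d'$. It meets an unperturbed torus with irrational direction between $\tau_i$ and $\tau_{i+1}$ if and only if $P_i\ne P_i'$.
\item The moduli space of index one currents is unchanged by removing the orbits common to $\alpha$ and $\beta$, except in the case $d=d'$ below. It is empty unless $(\alpha,\beta)$ is as in (a), or $d=d'$ and $\beta$ is obtained from $\alpha$ by marking one edge. In the first case the non-trivial component does not have both positive and negative ends at one node. In the second case that component is one of two cylinders, which follow the two gradient lines on a circle of orbits.
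\end{enumerate}
\end{thm}

Parts (b)--(d) are Propositions 3.2, 3.6 and 4.10, Lemma 3.5, and \S3.3--3.4 of \cite{choi}. The purpose of (A2) is the following lemma.

\begin{lem}\label{l:block}
Suppose $d\ge d'$ and $P_i\neq P_i'$ for all $1\le i<r$. Then $(d,d')$ is not minimal, and $I(\alpha,\beta)\ge3$.
\end{lem}

\begin{proof}
We have $j_1\le1$ and $j_2\ge r$. Suppose the pair is minimal, and take $i$ as in (A2). For $i\le j<r$, follow the angle from $P_j-P_j'$ to a direction turning from $\tau_j$ to $\tau_{j+1}$. It stays in $[0,\pi]$ because $\delta_j,\delta_{j+1}\ge0$. At a node $i<j<r$ the vector changes by $-m_j'\tau_j$, which does not decrease the angle. So the direction turns by at most $\pi$, contradicting (A2).

Thus $\sum I_j\ge4$. If $\kappa_j(m^h_j-m_j'^h)=1$, then $1<j<r$ and $I_j\ge2$: this is clear if $\delta_j\ge1$, and otherwise $\delta_{j\pm1}\ge1$. Hence $I(\alpha,\beta)\ge\frac12(I_{j_1}+I_{j_2})+\frac12\sum I_j\ge3$.
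\end{proof}

In a minimal pair, $P_i\ne P_i'$ exactly for $j_1\le i<j_2$. So no minimal pair has both $j_1\le1$ and $j_2\ge r$.

\section{Proof of the main theorem}

\subsection{The lattice complex}

A cube $\square=(d,J)$, with $J\subset\{1,\dots,r\}$, has vertices $d-\sum_{j\in J'}\mathbf e_j$ for $J'\subset J$. Call $d$ its \emph{top}, and let $\chi(\square)$ be the minimum of $\chi$ on its vertices. Let $T\subset\bZ^r$ be order-convex. Define $\bL(T)$ to be the free $\bF[U]$-module on the cubes with top in $T$, with
\[ \partial\square=\sum U^{\chi(\square')-\chi(\square)}\square', \]
summed over the facets with top in $T$. Regard $U^k\square$ as a cell of $S_{\chi(\square)-k}$. Then the right side of Theorem \ref{t:main} is the homology of $\bL(\{0\le\cA<L\})$.

The \emph{cell} of a cube at $j$ is its projection to the $j$th axis. Suppose that the cubes of a subquotient have unrestricted cell at $j$, and that replacing an interval there by its upper end does not change the weight $\chi(\square)$. Filtering by the other cells shows that the subquotient is acyclic. We then say that it \emph{cancels at $j$}.

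If $m_j(d)<0$, then $\chi(x-\mathbf e_j)\ge\chi(x)$ at each vertex $x$ with $x_j=d_j$ of a cube with top $d$, by \eqref{e:m}. So $\bL(\{d\})$ cancels at $j$. Consequently we may enlarge or shrink $T$, keeping the same nef points, without changing the homology. This requires only that, for each $n$, finitely many cubes of the complex lie below a given one. In particular we may take $T$ finite, and this defines lattice homology also when some $\ell_j$ vanish.

The same holds for the complex $\bL^+(T)$ whose $n$th summand consists of the cubes \emph{not} in $S_n$. For finite $T$ the complex of all cubes is acyclic, so $\bL^+(T)$ computes the homology of $\bL(T)$ with dimensions raised by one.

\begin{lem}\label{l:insert}
Let $\tau_*=u\tau_i+v\tau_{i+1}$ with $u,v=\pm1$ and $w_i\times\tau_*>0$. Inserting $\tau_*$ between $\tau_i$ and $\tau_{i+1}$, as a side of length zero, does not change the filtered lattice homology as an $\bF[U]$-module.
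\end{lem}

\begin{proof}
Let $t$ be the new coordinate. The function $\cA$ does not involve $t$. Expanding the definition shows that, up to a constant, the new quadratic function is
\[ \tilde\chi(x,t)=\chi(x)-uv\ve_i\,\frac{(t-t_x)(t-t_x+1)}2,\qquad t_x=ux_i+vx_{i+1}+\frac{u+v}2 . \]
On a cube $\square$, the values of $t_x$ lie in some set $\{k,k+1,k+2\}$. Take $T$ finite and large, and compare it with $T\times\bZ$.

Suppose $uv\ve_i=1$. The projection maps $\tilde S_n$ to $S_n$, and its fibre over a cube $\square\subset S_n$ is a finite interval by concavity. We claim that it is non-empty. It contains $t=k$ unless some vertex $x'$ has $t_{x'}=k+2$ and $\chi(x')=n$. It contains $t=k+1$ unless some vertex $x$ has $t_x=k$ and $\chi(x)=n$. If both exist, exchange their coordinates of index greater than $i$. This gives two vertices of $\square$ whose values of $\chi$ sum to $2n-uv\ve_i<2n$, which is impossible. So the projection is a filtered quasi-isomorphism.

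Suppose $uv\ve_i=-1$. If $\square\subset S_n$, then $\square\times\bR\subset\tilde S_n$. Otherwise, the integers $t$ with $\square\times\{t\}\not\subset\tilde S_n$ form a union of finite intervals, each containing $t_x-1$ and $t_x$ for some vertex $x$. This union is a non-empty interval. So $\square\mapsto\square\times\bR$ is a filtered quasi-isomorphism $\bL^+(T)\to\tilde\bL^+(T\times\bZ)$. Both maps commute with $U$.
\end{proof}

\begin{lem}\label{l:adapt}
Insertions and arbitrarily small perturbations turn any unimodular polygon into an $L_0$-adapted one.
\end{lem}

\begin{proof}
Insert $\tau_r+\tau_{r+1}$ and perturb, so that $r\ge2$ and $w=w_{r-1}$ has irrational slope. Start with $(\rho,\tau)=(\tau_{r-1},\tau_r)$. Repeatedly insert between $\rho$ and $\tau$ the vector $\tau_*=\pm(\tau-\rho)$ with $w\times\tau_*>0$. If $\tau_*=\tau-\rho$ and $\rho\times\tau=-1$, then $\tau_*\times\tau=1$, and we replace $\tau$ by $\tau_*$. Otherwise we replace $\rho$ by $\tau_*$.

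This is the Euclidean algorithm for $w\times\rho$ and $w\times\tau$. Eventually $\rho\times\tau=-1$. From then on $w$ lies in the cone spanned by $\tau$ and $-\rho$, which each step subdivides. So the direction of $\tau$ tends to that of $w$, and all corners after $\tau$ are convex. Inserting sums at the last corner makes the direction of $\tau_r$ tend to that of $-w_r$. The angle from $w$ to $-w_r$ exceeds $\pi$, which gives (A2).

For (A1), insert $\tau_0+\tau_1$, and then insert sums at the corners that violate the inequality. This terminates because the new side has $h_*=h_j+h_{j+1}$. Finally move the new lines slightly, in order of insertion, to give them positive length.
\end{proof}

Until \S\ref{s:end}, the polygon is $L_0$-adapted and all tops have action less than $L_0$.

\subsection{Local complexes}\label{s:local}

We refine $\bL$ by giving the lattice points of the plane their own variables. Fix a box $B=\{x\mid d'\le x\le d\}$. A \emph{sheet} $s$ is a point $Q\in\bZ^2$ together with a maximal interval in $\{0,\dots,r+1\}$ on which $d_j'\le Q\times\tau_j\le d_j$. For a vertex $x$ of a cube with top in $B$, let $y_j=1$ if $Q\times\tau_j>x_j$, and $y_j=0$ otherwise. Let $f_s(x)$ be
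\[ \tfrac12\sum\ve_i(y_i-y_{i+1})^2 \]
minus its value at $d$. The sum runs over those $i$ for which $i$ or $i+1$ lies in the interval.

Consider $B=\{d\}$ and $Q=P_{j-1}+u\tau_j$. If $u\neq0$, the term $i=j-1$ contributes $\sgn(u)y_j/2$. If $u\ne m_j$, the term $i=j$ contributes $\sgn(m_j-u)y_j/2$. Summing over $u$, we see that lowering $d_j$ by one raises $\sum f_s$ by $m_j+\kappa_j$. Hence $\sum_sf_s(x)=\chi(d)-\chi(x)$ for every box. We also read off two facts for $B=\{d\}$.
\begin{itemize}
\item If $m_j<0$, every $f_s$ is non-increasing in $y_j$.
\item If $d$ is nef, an interior lattice point of the edge $j$ has $f_s=y_j$, a vertex $[j^-,j^+]$ has
\begin{equation}\label{e:f}
f_s=\frac{y_{j^-}}2+\frac12\sum_{j^-\le i<j^+}\ve_i(y_i-y_{i+1})^2+\frac{y_{j^+}}2 ,
\end{equation}
and all other $f_s$ vanish.
\end{itemize}

Let $G_s(\square)$ be the maximum of $f_s$ on the vertices of $\square$. Let $\bM(B)$ be the free $\bF[U_s]_s$-module on the cubes with top in $B$, with
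\[ \partial\square=\sum\prod_sU_s^{G_s(\square)-G_s(\square')}\square' . \]
It is graded by the vector $(G_s)$, and cancellation is defined as before, using these weights. After setting all $U_s=U$, the rule $\square\mapsto U^{\sum G_s(\square)-\max\sum f_s}\square$ is a chain map to $\bL(B)$.

This map is a quasi-isomorphism on the cubes with any given top $x$. If $x$ is not nef, both sides are acyclic. If $x$ is nef, the functions \eqref{e:f} are non-decreasing in the variables at edges, and every other variable occurs in just one of them. So they have a common maximum point, and the map is the identity.

At a node $j$, the two \emph{end cells} of $B$ are $\{d_j\}$ and $[d_j'-1,d_j']$. For every sheet through $j$, the first forces $y_j=0$ and the second allows $y_j=1$. Call the first \emph{standard} if $\ve_j=1$, and the second standard if $\ve_j=-1$. The other end cell is \emph{wrong}. At $0$ and $r+1$, where $y_j=0$, the cell counts as standard, and we put $\ve_{r+1}=1$.

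\begin{lem}\label{l:scan}
Let $f_s$ have the form \eqref{e:f}, and suppose the cells of $\square$ at $j^-,\dots,j-1$ are standard.
\begin{enumerate}[(a)]
\item The maximum of $f_s$ over the variables before $j$ is non-decreasing in $y_j$. If all cells are standard, $G_s(\square)$ has the \emph{standard value} $(1-\ve_{j^+})/2$.
\item If $j<j^+$ and the cell at $j$ is wrong, the maximum over the variables before $j+1$ is non-increasing in $y_{j+1}$. If $j+1=j^+$, then $G_s(\square)=(1+\ve_j)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Maximize the terms of \eqref{e:f} from left to right. The first term is $y_{j^-}/2$. The maximum over $y_j$ of $y_j/2+\ve_j(y_j-y_{j+1})^2/2$ is $y_{j+1}/2$ on a standard cell, and $(1+\ve_j-y_{j+1})/2$ on a wrong cell. Flipping a variable changes the next term of \eqref{e:f} by $\pm1/2$. Both statements follow.
\end{proof}

For a path $d$, let $\Lambda(d)$ be the exterior algebra over $\bF$ on its full vertices. Let $\iota_V$ be contraction with $V$, and $\iota=\sum\iota_V$.

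\begin{lem}\label{l:local}
If $d$ is nef but not a path, $\bM(\{d\})$ is acyclic. If $d$ is a path, it is homotopy equivalent to the Koszul complex on $\Lambda(d)$ with differential $\sum U_V\iota_V$.
\end{lem}

\begin{proof}
Let $j$ be an edge and $i$ a neighbouring node. Since $i$ is not an edge, $y_i$ occurs only in the vertex containing $i$ and $j$. Consider the cubes whose cell at $j$ is wrong for the sign of the corner between $i$ and $j$. They cancel at $i$, by Lemma \ref{l:scan}(b) or its mirror image. If $j$ is an inflection, each of its two cells is wrong for one of the two neighbours, so the complex is acyclic. Otherwise we keep only the standard cell at each edge, using $i=j+1$ unless $j=r$.

Next, in each full vertex $V$, the cubes whose first wrong cell is at $j<j^+-1$ cancel at $j+1$. The cubes that survive are standard except possibly at the node $j^+-1$ of each full vertex. On them $G_V$ is the maximum of $y_{j^+-1}$, by the computation in Lemma \ref{l:scan} from both ends. They span the Koszul complex.
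\end{proof}

For a set $W$ of full vertices, the surviving cube $\square_W$ has an interval at $j^+-1$ exactly for the vertices in $W$. It has $G_s=1$ on $W$ and on the interior points of concave edges, and $G_s=0$ otherwise. Hence
\begin{equation}\label{e:deg}
\dim\square_W=q+|W|-c(d),\qquad \chi(\square_W)+\dim\square_W=\mu(d)+q .
\end{equation}

\subsection{The connecting maps}

Apply the homological perturbation lemma to the filtration of $\bL(T)$ by tops, for $T$ finite. We obtain a filtered homotopy equivalence with
\begin{equation}\label{e:model}
\Big(\bigoplus_{\text{paths }d}\Lambda(d)[U],\ \ U\iota+\sum_{d'<d}\psi_{d,d'}\Big).
\end{equation}
By \eqref{e:deg}, a term of $\psi_{d,d'}$ with coefficient $U^k$ has $\mu(d)-\mu(d')=1-k$. By Lemma \ref{l:mu}, $k=0$ and $(d,d')$ is minimal. The box $B$ between $d'$ and $d$ then contains no other path, and $\psi_{d,d'}$ is the connecting homomorphism of $\bL(B)/U$.

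Fix a minimal pair. Call a sheet of $B$ \emph{active} if it contains a vertex of $d$ or $d'$. If a vertex of $d$ with point $Q$ ends at an edge $j$, then $Q\times\tau_{j+1}=d_{j+1}-\ve_jm_j$. Similar formulas hold at its other end and for $d'$. By minimality, this shows that a sheet stops where its vertex does, with one exception. If just one path has an edge at $j_1$ or $j_2$, then the outer vertex of that edge lies on the same sheet as the vertex of the other path through that node.

In particular $f_s$ has the form \eqref{e:f} for every active sheet. An active sheet through $j$ has $Q\times\tau_j\in\{d_j,d_j'\}$.

The numbers of full vertices of $d$ and of $d'$ on an active sheet are $(0,0)$ or one of the pairs below. Define $\varphi_{d,d'}:\Lambda(d)\to\Lambda(d')$ as the tensor product, over the active sheets, of the following maps.
\[
\begin{array}{c|l}
(1,1)& 1\mapsto1,\quad V\mapsto V'\\
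(1,0)& 1\mapsto0,\quad V\mapsto1\\
(0,1)& 1\mapsto1\\
(2,1)& 1\mapsto1,\quad V_1\mapsto V',\quad V_2\mapsto V',\quad V_1V_2\mapsto0\\
(1,2)& 1\mapsto V_1'+V_2',\quad V\mapsto V_1'V_2'
\end{array}
\]
Each is the unique non-zero homogeneous map of the largest possible degree that commutes with $\iota$.

Let $k$ be the number of edges of $d$ in $[j_1,j_2]$, again counting $j_1=0$ and $j_2=r+1$ as convex edges. If $k\ge1$, the sheets of type $(1,0)$ are the $k-1$ vertices between these edges, and there is no sheet of type $(1,2)$. If $k=0$, there is one sheet of type $(1,2)$ and none of type $(1,0)$. So $\varphi_{d,d'}$ has degree $1-k$.

\begin{prop}\label{p:psi}
$\psi_{d,d'}=\varphi_{d,d'}$ for every minimal pair.
\end{prop}

\begin{proof}
\step{1.} We show that $\psi=\psi_{d,d'}$ is $0$ or $\varphi_{d,d'}$. The complex $\bM(B)$ is equivalent to the cone of a homogeneous chain map between two Koszul complexes. By \eqref{e:deg} this map involves no $U_s$, and by the comparison with $\bL(B)$ it equals $\psi$. So $\psi$ is homogeneous on each sheet, and commutes with the contraction on each sheet separately.

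Every $j_1<j<j_2$ contributes equally to $k$ and to $c(d)-c(d')$, while each of $j_1,j_2$ contributes one more to $k$. So $c(d)-c(d')=k-2$. By \eqref{e:deg}, $\psi$ has degree $1-k$. This is the largest possible degree, and the claim follows.

\step{2.} Set $U_s=0$ on the active sheets and $U_s=1$ on the others, and write $\hat H$ for the resulting homology. It is graded by the $G_s$ with $s$ active. Filter $\bM(B)$, and its parts $\bM_d,\bM_{d'}$ with tops $d,d'$, by the first node $i<j_1$ that carries a wrong cell. Put $i=\infty$ if there is none. Denote the graded pieces by a superscript $i$.

For the tops $d$ and $d'$, each cancellation in Lemma \ref{l:local} occurs to the right of a wrong cell, or at $r-1\ge j_1$. For the other tops in $B$ the cancellations occur at nodes $\ge j_1$. So all of them can be done within each piece. Thus $\hat H(\bM_d^i)$ has as a basis the cubes $\square_W$ that lie in the piece, the same is true for $d'$, and in each degree
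\[ \dim\hat H(\bM(B)^i)\le\dim\hat H(\bM_d^i)+\dim\hat H(\bM_{d'}^i). \]
If $\psi=0$, summing over $i$ shows that all of these are equalities. It therefore suffices to find a degree $G^*$ in which $\hat H(\bM_d^\infty)\ne0$ and $\hat H(\bM(B)^\infty)=0$.

Let $s_*$ be the sheet of the vertex ending at $j_2$, taken in $d$ if $\ve_{j_2}=1$ and in $d'$ otherwise. Let $G_s^*$ be the standard value for $s\ne s_*$, and let $G^*_{s_*}$ be the other element of $\{0,1\}$.

\step{3.} We show $\hat H(\bM_d^\infty)\neq0$ in degree $G^*$. For active $s$, the number $G_s(\square_W)$ counts the elements of $W$ on $s$. A sheet containing no full vertex of $d$ has $G_s^*=0$. Indeed, either it differs from $s_*$ and ends at a convex edge or at $r+1$, or it is $s_*$ and $j_2$ is concave. So some $\square_W$ has degree $G^*$.

This cube lies in $\bM_d^\infty$ if it is standard on each full vertex of $d$ that ends at a node $\le j_1$. That is automatic, except for a vertex $V$ ending at $j_1$ whose sheet $s$ continues. In that case $j_1$ is convex, and we need $V\notin W$. Either $s$ contains a second full vertex of $d$, which we use instead, or $G_s^*=0$ for the reason just given.

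\step{4.} We show $\hat H(\bM(B)^\infty)=0$ in degree $G^*$. Filter by the first node $j\ge j_1$ whose cell is not standard. There is such a node, since otherwise $G_{s_*}$ would be standard.

Consider the cubes whose cell at $j$ is not an end cell. All such cells give the same weights. Indeed, a sheet with $Q\times\tau_j=d_j'$ has $y_j=0$ on them, and a sheet with $Q\times\tau_j=d_j$ attains its maximum at $y_j=1$ by Lemma \ref{l:scan}(a). These cells form the half-open interval $[d_j',d_j)$, so this piece is acyclic.

Now consider the cubes with a wrong cell at $j$. Suppose that $j=r$, or that an active sheet begins at $j+1$. Since $j+1>j_1$, some active sheet $s\ne s_*$ ends at $j+1$. By Lemma \ref{l:scan}(b), $G_s$ is not standard, so there are no such cubes in degree $G^*$. In the remaining case every active sheet through $j+1$ also passes through $j$. By Lemma \ref{l:scan}(b), the piece cancels at $j+1$.
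\end{proof}

\subsection{Comparison with the differential}

For an edge $1<j<r$ of a path $d$, let $E_j\in\Lambda(d)$ be the sum of the two adjacent vertices. The products of the $E_j$ form a basis of $\ker\iota$. We identify a generator of $ECC^{L_0}$ with the product of the $E_j$ over its marked edges. By \eqref{e:deg} and Theorem \ref{t:choi}(b), its ECH grading is $2\chi(\square)+\dim\square$ up to a constant. Put $\varphi=\sum\varphi_{d,d'}$.

\begin{prop}\label{p:diff}
On $\bigoplus_d\ker\iota$ we have $\varphi=\partial$. The inclusion of $ECC^{L_0}$ in \eqref{e:model} is a filtered quasi-isomorphism.
\end{prop}

\begin{proof}
Fix a minimal pair. The factors $E_j$ outside $[j_1,j_2]$ are carried along by $\varphi_{d,d'}$. Suppose first that $1<j_1$ and $j_2<r$.

If $k\ge1$, let $V_0,\dots,V_k$ be the vertices adjacent to the edges of $d$ in $[j_1,j_2]$. Then $\varphi_{d,d'}$ contracts with $V_1,\dots,V_{k-1}$. The product of all $k$ elements $E_j$ is the sum of the monomials that omit one $V_i$. It is sent to the image of $V_0+V_k$, which is the sum of the $E_j$ over the edges of $d'$ in $[j_1,j_2]$. A product of $k-1$ of them contains $V_1\cdots V_{k-1}$ with coefficient one, and is sent to $1$. Shorter products are sent to $0$. If $k=0$, the map is multiplication by the same sum. This is Theorem \ref{t:choi}(a).

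If $j_1\le1$, then $V_0$ is absent and the first edge is a defect. The product of the other $k-1$ elements is sent to $1$, and shorter products to $0$, again as required. The case $j_2\ge r$ is symmetric.

Finally, $\iota$ is exact on $\Lambda(d)$, so the homology of $(\Lambda(d)[U],U\iota)$ is $\ker\iota$.
\end{proof}

\begin{remark}
These equivalences respect the order on $\bZ^r$, so they pass to subquotients. Fixing $d_1,d_2,d_{r-1},d_r$ with $m_1=m_r=0$ fixes the ends of the path. This gives a lattice model for the corresponding complex of $[0,1]\times T^2$ in \cite[Theorem 1.1]{choi}.
\end{remark}

\subsection{The $U$ map}

Let $\sigma_-$ and $\sigma_+$ be multiplication by the first and by the last full vertex. Since $[\iota,\sigma_-]=1$, the operator $[\varphi,\sigma_-]$ preserves $\ker\iota$. For $x\in\ker\iota$,
\[ (U\iota+\varphi)\sigma_-x+\sigma_-\partial x=Ux+[\varphi,\sigma_-]x . \]
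So multiplication by $U$ on \eqref{e:model} corresponds to $[\varphi,\sigma_-]$ on $ECC^{L_0}$, up to filtered homotopy.

Choose unperturbed tori with irrational direction close to the two core circles. Join them by an arc $[x_0,x_1]\times\{t_*\}$ with $t_*\in T^2$ generic, and let $z_0,z_1$ be its ends.

\begin{prop}\label{p:U}
For a sufficiently small perturbation, $U_{z_0}$ is filtered homotopic to $[\varphi,\sigma_-]$.
\end{prop}

\begin{proof}
Call a pair $d\ge d'$ \emph{left} if $P_1\ne P_1'$, and \emph{right} if $P_{r-1}\ne P'_{r-1}$. No minimal pair is both. We compute $K$ in \eqref{e:K}.

\step{1.} By Theorem \ref{t:choi}(d), $K=K_0+K_1$, where $K_0$ preserves the path and $K_1$ is supported on minimal pairs. The two cylinders at an edge project to complementary annuli in $T^2$, so together they meet the arc once modulo two. Hence $K_0$ is multiplication by $\sum E_j$. That is, $K_0=\sigma_-+\sigma_+$.

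\step{2.} We find an additive function $g$ on orbit sets such that $K_1=[\partial,g]$ on the pairs that are neither left nor right. Here $g$ acts diagonally.

Put $\omega=dt_1\wedge dt_2$. We recall the following from \cite[\S2.2 and the proof of Lemma 3.10]{choi}. The integral of $\omega$ over a $\bar J$-holomorphic curve is zero. Each circle of orbits has a coordinate $\theta\in\bR/\bZ$ such that an orbit $\rho$ and the standard cycle in its homology class bound a chain $Z_\rho$ in $T^2$ with $\int_{Z_\rho}\omega\equiv\theta$. The perturbing Morse function has its maximum and minimum at $-\theta_h/N$ and $\theta_h$ for a convex node, and at $-\theta_h$ and $\theta_h/N$ for a concave node. Here $0<\theta_h<1/5$, and $N$ bounds the number of orbits in a generator.

Normalize $Z_\rho$ so that its area is exactly this real number $\theta(\rho)$. Let $g(\rho)$ be the multiplicity of $Z_\rho$ at $t_*$. Extend $\theta$ and $g$ additively, with value zero on the cores. It suffices to show that the non-trivial component $C$ of each current in question satisfies
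\begin{equation}\label{e:area}
\int_C\omega=\theta(\alpha)-\theta(\beta).
\end{equation}
For then its projection to $T^2$ differs from $Z_\alpha-Z_\beta$ by a null-homologous cycle, so it meets the arc $g(\alpha)-g(\beta)$ times.

The two sides of \eqref{e:area} agree modulo $1$. Put $\theta_0=\theta_h+\theta_h/N$. Without the defect, the right side would be $2\theta_h$, plus $\theta_h/N$ for each of at most $2N$ further orbits. The defect subtracts $\theta_0$. So the right side lies in $(-\theta_0,1-\theta_0)$.

Now let the perturbation tend to zero. By \cite{mb}, a subsequence of the curves $C$ converges to a building of $\bar J$-holomorphic curves joined by gradient lines. No path lies strictly between $d'$ and $d$, so by positivity all levels but one consist of covers of trivial cylinders. At each node $C$ has only positive or only negative ends. Apart from the defect, each positive end is at a minimum and each negative end is at a maximum, so the gradient lines attached to them are constant. The defect is a simple end. The lines attached to it form a single downward path on the circle, which contributes a number in $[-\theta_0,1-\theta_0]$ to $\int\omega$. The levels contribute zero. This proves \eqref{e:area} for small perturbations.

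\step{3.} Write $K_1+[\partial,g]=K_-+K_+$, where $K_-$ is supported on left minimal pairs and $K_+$ on right ones. Their coefficients do not depend on the orbits outside $[j_1,j_2]$, by Theorem \ref{t:choi}(d) and the additivity of $g$. Equation \eqref{e:K} becomes
\[ U_{z_0}+U_{z_1}=\big([\varphi,\sigma_-]+[\partial,K_-]\big)+\big([\varphi,\sigma_+]+[\partial,K_+]\big). \]
We claim that $U_{z_0}$, $[\varphi,\sigma_-]$ and $[\partial,K_-]$ are supported on pairs that are left and not right. The mirror statement holds for the other three terms in the same way, so the claim gives $U_{z_0}=[\varphi,\sigma_-]+[\partial,K_-]$.

A curve counted by $U_{z_0}$ gives a left pair by Theorem \ref{t:choi}(c). Suppose the pair is also right. The non-trivial component is connected, so it meets every torus between $x_0$ and $x_1$. Then $P_i\neq P_i'$ for $1\le i<r$, contradicting Lemma \ref{l:block}.

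For a minimal pair that is not left, the first full vertices of $d$ and $d'$ lie on one sheet. The maps of type $(1,1)$, $(2,1)$ and $(1,2)$ commute with multiplication by the first vertex. This proves the claim for $[\varphi,\sigma_-]$.

Finally, $[\partial,K_-]$ is supported on left pairs. A term on a pair that is also right is a composite of a left and a right minimal pair, and has index two. By Lemma \ref{l:block}, $P_i=P_i'$ for some $i$, so the two intervals $[j_1,j_2]$ are disjoint. The two steps can then be taken in either order, with the same coefficient, and the terms cancel.
\end{proof}

\subsection{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $L_0$ and $\eta>0$. By Lemmas \ref{l:insert} and \ref{l:adapt}, we can pass to an $L_0$-adapted polygon. The small perturbations change the actions of nef points by a factor close to $1$. So both sides of the theorem are replaced by $\eta$-close families below $L_0$. The same is true of the smoothing in \S\ref{s:choi}. Propositions \ref{p:psi}, \ref{p:diff} and \ref{p:U} identify the resulting families as $\bF[U]$-modules.

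Thus the two sides for the original polygon are $\eta$-close below $L_0$, for every $\eta$. Each is, at every $L$, the direct limit of its values at smaller levels. The right side is finite dimensional and jumps only at the finitely many actions of nef points below $L_0$. It follows that the left side is also constant between these actions. Taking $\eta$ small compared with the gaps between them gives an isomorphism below $L_0$. Since the groups are finite, a diagonal argument as $L_0\to\infty$ gives compatible isomorphisms for all $L$.
\end{proof}

\section{ECH capacities of toric domains}

In this section $\gamma$ lies in the first quadrant and $\Gamma=0$.

\subsection{Polygons}

\begin{proof}[Proof of Corollary \ref{c:cap}]
The group $ECH(S^3)$ has a basis $\zeta_0=[\emptyset],\zeta_1,\dots$ with $U\zeta_0=0$ and $U\zeta_k=\zeta_{k-1}$. The capacity $c_k$ is the infimum of those $L$ for which $ECH^L$ contains a class mapping to $\zeta_k$ \cite{bn}. The only nef point of action zero is $d=0$, and the proof of Lemma \ref{l:local} applies to it for any polygon. By \eqref{e:deg}, $\zeta_0$ lies in $H_q(S_1,S_1^0)$. The map $U$ lowers $n$ by one and preserves dimension, so the summands $H_q(S_{k+1},S_{k+1}^0)$ form the whole tower. The formula follows.
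\end{proof}

Put $v=\vol(X_\Omega)$, $\Per=\sum_{j=1}^r\ell_j$, and $D=|\tau_1|+|\tau_r|+\sum_{j=1}^r(1+|\nu_j|)$.

\begin{prop}\label{p:bound}
There is a universal constant $C$ such that, for every unimodular polygon and $k>CD$,
\[ 2\sqrt{v(k-CD)}-\frac\Per2\ \le\ c_k(X_\Omega)+\frac{a+b}2\ \le\ 2\sqrt{v(k+CD)}+\frac\Per2 . \]
\end{prop}

\begin{proof}
\step{1.} Regard $\chi$ as a polynomial on $\bR^r$. Its quadratic part is $\chi_2(x)=\frac12\sum x_jm_j(x)$. This form is non-degenerate, since $m(x)=0$ forces all $P_i$ to equal one point lying on both axes. We have $m_j(h)=\ell_j$ for $h=(h_j)$. So $\chi_2(h)=v$, and $\cA$ is the pairing with $h$.

The critical point $x^0$ of $\chi$ satisfies $m_j(x^0)=-\nu_j/2-\kappa_j$, and is given by $x_j^0=-\frac12(1+(1,1)\times\tau_j)$. Hence
\[ \cA(x^0)=-\frac{a+b+\Per}2,\qquad \chi(x^0)=1+\frac14\Big(x_1^0+x_r^0+\sum m_j(x^0)\Big)=O(D). \]
Diagonalizing $\chi_2$ on $\ker\cA$, we get coordinates in which
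\[ \chi-\chi(x^0)=vt^2+|y_+|^2-|y_-|^2,\qquad \cA-\cA(x^0)=2vt . \]
For $n>\chi(x^0)$ put $Z_n^L=\{\chi\ge n,\ \cA<L\}$ and $L(n)=\cA(x^0)+2\sqrt{v(n-\chi(x^0))}$. Shrinking $y_-$ to zero retracts $Z_n^L$ onto a half-space with a ball removed. So $Z_n^L$ is contractible for $L\le L(n)$. For $L>L(n)$ it is homotopy equivalent to a sphere, and the inclusions between these sets are homotopy equivalences.

\step{2.} On a unit cube, $\chi$ differs from its multilinear interpolation by at most $\sum|\nu_j|/8$. So $S_n^L\subset Z_{n-CD}^L$.

We construct a map in the other direction. Fix $0<\eta<1$. For $x\in\bR^r$, let $R(x)$ be the open box whose $j$th side is
\[
\begin{cases}
(x_j,\ x_j+1+\eta)&\text{if }\partial_j\chi(x)\ge1,\\
(x_j-1-\eta,\ x_j)&\text{if }\partial_j\chi(x)\le-1,\\
(x_j-1-\eta,\ x_j+1+\eta)&\text{otherwise.}
\end{cases}
\]
On the closure of $R(x)$ we have $\chi\ge\chi(x)-CD$ and $\cA\le\cA(x)+(1+\eta)\Per$. The box contains a lattice point, and this point also lies in $R(x')$ for $x'$ near $x$. A partition of unity therefore gives a continuous map $g$ with $g(x)$ in the convex hull of $R(x)\cap\bZ^r$. That hull is a union of lattice cubes. So $g$ maps $Z_{n+CD}^{L-(1+\eta)\Per}$ into $S_n^L$ for every $L$. The straight segment from $x$ to $g(x)$ is a homotopy to the inclusion within $Z^L_{n-CD}$.

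\step{3.} Take $n=k+1$. We may replace $S_n^0$ by $S_n^{L_1}$ for any $L_1<0$, because no nef point has negative action. Choose $L_1$ very negative. By Steps 1 and 2, the maps
\[ H_*(Z^\infty_{n+CD},Z_{n+CD}^{L_1-(1+\eta)\Per})\to H_*(S_n,S_n^{L_1})\to H_*(Z^\infty_{n-CD},Z_{n-CD}^{L_1}) \]
have non-zero composite. The middle group is spanned by $\zeta_k$. So $\zeta_k$ appears at every level above $L(n+CD)+(1+\eta)\Per$, and at no level up to $L(n-CD)$. Let $\eta\to0$ and enlarge $C$.
\end{proof}

\subsection{General curves}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Put $t=\sqrt k$. We approximate $\gamma$ by a polygon depending on $k$, with constants depending only on $\gamma$.

Inscribe $N\approx t^{0.55}$ chords of length $O(1/N)$, taking the corners of $\gamma$ among the division points. They lie within $O(N^{-2})$ of $\gamma$, and their total absolute turning is bounded. Consider the fan of primitive vectors with both coordinates at most $\rho\approx t^{0.3}$ in absolute value. Consecutive vectors of the fan are unimodular, and the angle between them is $O(1/\rho)$ and at least a constant times $1/\rho^2$.

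Write each chord as $u\tau+u'\tau'$, with $\tau,\tau'$ consecutive and $u,u'\ge0$. Replace it by a zigzag of $M\approx t^{0.25}$ copies of the two sides $(u/M)\tau$ and $(u'/M)\tau'$. Join successive zigzags to each other, and to $\tau_0$ and $\tau_{r+1}$, by sides of length zero that run through consecutive vectors of the fan. For large $k$ all $h_j$ are positive. An arbitrarily small perturbation then gives a unimodular polygon $\gamma_k$.

The radial distance from $\gamma_k$ to $\gamma$ is $O(N^{-2}+(\rho MN)^{-1})=O(t^{-1.1})$. Since $c_k=O(t)$, monotonicity and scaling show that replacing $\gamma$ by $\gamma_k$ changes $e_k$ by $O(t^{-0.1})$.

Inside a zigzag $\nu_j=0$. There are $O(N+\rho^2)$ other nodes, each with $|\nu_j|=O(\rho)$. So $D=O(MN+(N+\rho^2)\rho)=O(t^{0.9})$. Proposition \ref{p:bound} now gives
\[ \Big|e_k(X_\Omega)+\frac{a+b}2\Big|\le\frac{\Per(\gamma_k)}2+O(t^{-0.1}). \]

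It remains to show that $\limsup\Per(\gamma_k)\le\Per(\gamma)$. Parametrize the chords linearly, and write their velocity at $x$ as $u\tau+u'\tau'$. Up to the last perturbation, $\Per(\gamma_k)=\int(u+u')\,dx$, and the integrand is uniformly bounded. For almost every $x$ the velocity tends to $\gamma'(x)$. The directions of $\tau$ and $\tau'$ tend to that of $\gamma'(x)$, and $u|\tau|+u'|\tau'|\to|\gamma'(x)|$. Along any subsequence on which one of these vectors stays bounded, it is eventually the primitive vector in the direction of $\gamma'(x)$. Hence $\limsup(u+u')\le|\gamma'(x)|_\bZ$, and Fatou's lemma finishes the proof.
\end{proof}

The Ruelle invariant of a smooth star-shaped toric domain is $a+b$ \cite[Proposition 2.2]{dgz}. The condition $\Per(\gamma)=0$ says that the periodic Reeb orbits on $\partial X_\Omega$ form a set of measure zero. It holds whenever the curvature of $\gamma$ has only finitely many zeros, and so it holds generically. Theorem \ref{t:weyl} therefore gives:

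\begin{cor}[{\cite[Conjecture 1.5]{ruelle}} for toric domains]\label{c:ruelle}
If $X_\Omega\subset\mathbb C^2$ is a smooth star-shaped toric domain whose periodic Reeb orbits have measure zero, then
\[ \lim_{k\to\infty}\Big(c_k(X_\Omega)-2\sqrt{k\vol(X_\Omega)}\Big)=-\frac12\operatorname{Ru}(X_\Omega). \]
\end{cor}

\end{document}
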